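\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathscr B}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\dx}{\,dx}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ho}{\mathrm{hom}}

\title[A short proof of homogenisation in random perforated domains]{A short proof of stochastic homogenisation for free-discontinuity functionals in random perforated domains}
\author{Claude}
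\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pellet, Scardia, and Zeppieri on the homogenisation of free-discontinuity energies in randomly perforated domains. Like the original proof, it is a reduction to the known case of a domain without holes. Here the reduction rests on one explicit formula for extending an $SBV$ function into a ball, which controls the gradient and the jump set separately. The estimates follow from the Poincar\'e inequality in $BV$, and the same formula serves for Sobolev functions and for partitions. No regularity theory for minimisers is needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In this paper we give a short proof of the homogenisation theorem of Pellet, Scardia, and Zeppieri \cite{PSZ} for brittle materials with random pores. The energies in question are
\begin{equation}\label{Ee}
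E_\e(\om)(u,A)=\int_{A\setminus \e K(\om)}f\Big(\om,\frac x\e,\nabla u\Big)dx+\int_{S_u\cap(A\setminus \e K(\om))}g\Big(\om,\frac x\e,\nu_u\Big)d\HH .
\end{equation}
Here $u$ is a scalar displacement on a bounded Lipschitz domain $A\subset\R^n$, and its discontinuity set $S_u$ represents a crack. The integrands $f$ and $g$ are stationary, and $K(\om)$ is a stationary union of well-separated balls with bounded radii. The theorem states that $E_\e(\om)$ almost surely $\Gamma$-converges, as $\e\to0$, to a non-degenerate functional of the same type, whose two densities are given by separate cell formulas.

Without holes this is a result of Cagnetti, Dal Maso, Scardia, and Zeppieri \cite{CDMSZ}. It requires coercive integrands, and it is the starting point both of \cite{PSZ} and of this paper. The difficulty to be overcome is that $E_\e$ gives no control inside $\e K(\om)$.

For Sobolev functions the classical remedy is to extend into the holes \cite{CSJP,ACDP}; see \cite[Chapter 8]{JKO} for random domains. In $SBV$ an extension theorem was proved by Cagnetti and Scardia \cite{CS}, by means of the density lower bound for Mumford--Shah minimisers of De Giorgi, Carriero, and Leaci \cite{DGCL}. Periodic perforations were also treated by Focardi, Gelli, and Ponsiglione \cite{FGP} and by Barchiesi and Focardi \cite{BF}; the latter replace extension by a localised Poincar\'e--Wirtinger inequality in $SBV$. More recently Cagnetti, Chambolle, Perugini, and Scardia \cite{CCPS} obtained an extension theorem in $GSBD^p$. It relies on the result of \cite{CCS} that a function with a small jump set agrees with a Sobolev function outside a set of controlled volume and perimeter.

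The proof in \cite{PSZ} (we refer throughout to the arXiv version) uses three extension results. The first, for $GSBV$ functions, iterates the theorem of \cite{CS} along a chain of annuli. The second, for Sobolev functions, is based on \cite{ACDP}. The third, for partitions, uses a regularity lemma of Congedo and Tamanini for perimeter minimisers. The boundary values in the two cell problems then have to be restored by further constructions. We replace all of this by one elementary extension.

\subsection{Overview of the main results}
The proof has two parts.

\smallskip
\textbf{The extension property in $SBV$.} Let $u$ be given on an annulus around a hole centred at the origin. We reflect $u$ into the hole, subtract a median $m$, and call the result $w$. Denoting by $w^b$ the truncation of $w$ at the levels $\pm b$, we define the extension as
\begin{equation}\label{formula}
v=m+\varphi\, w^b+\chi_{\{|x|>s\}}\,(w-w^b).
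\end{equation}
Thus $w^b$ is switched off by a smooth cut-off function $\varphi$, at a cost in volume energy, and the remainder is switched off abruptly on a sphere, at a cost in surface energy. There is always a level $b$ for which the $L^p$-norm of $w^b$ is controlled by $\nabla w$ alone, and the volume of $\{|w|>b\}$ by $S_w$ alone (Lemma \ref{l:trunc}). A good radius $s$ is then found by averaging. We need no smallness of the jump set and no perimeter bound for $\{|w|>b\}$.

The two resulting estimates are separate, hence scale invariant, so that holes of all sizes are treated at once. Moreover \eqref{formula} maps Sobolev functions to Sobolev functions and partitions to partitions (Lemma \ref{l:ext} and Theorem \ref{t:ext}).

\smallskip
\textbf{The $\Gamma$-convergence result.} We fill the holes with the weak densities $c_1|\xi|^p/k$ and $c_3/k$, apply \cite{CDMSZ}, and let $k\to+\infty$. In the cell problems we regard the extended function as a competitor on a slightly larger cube, where it already has the right boundary values. This gives
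\[
f_\ho\le f^k_\ho\le\Big(1+\frac{c_0}k\Big)f_\ho,\qquad g_\ho\le g^k_\ho\le\Big(1+\frac{c_0}k\Big)g_\ho
\]
(Theorem \ref{t:formulas}). The non-degeneracy of the limit is the case $k=1$.

\smallskip
Several ingredients are borrowed. The approximation by coercive energies is the strategy of \cite{PSZ}. Lemma \ref{l:trunc} is a variant of the Poincar\'e inequality in $SBV$ of \cite{DGCL} (see \cite[Theorem 4.14]{AFP}), and is proved by the same truncation and absorption argument. Inequalities of this kind were applied to perforated domains in \cite{FGP,BF} and to extension in \cite{CCPS}. For Sobolev functions \eqref{formula} reduces to the classical reflection and cut-off, whose scale invariance is used, for instance, in \cite[Section 8]{BDL}. Comparing cell problems on nested cubes is also standard. What we add is formula \eqref{formula}, together with the observation that it suffices for the whole reduction.

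\subsection{Conclusions and outlook}
We obtain the main theorem of \cite{PSZ} in full. Apart from the theorem without holes, which we do not reprove, we quote only textbook results. Of the geometry we use only that the balls form a locally finite family with bounded radii, and that they stay disjoint when each is dilated about its centre by a fixed factor $\lambda>1$. Small holes may therefore be close to one another. The question raised in \cite{PSZ}, whether separation on average is enough, is not addressed here.

\section{Setting of the problem and statement of the main result}

\subsection{Notation}
We fix $n\ge2$ and $p>1$, and use the following notation.
\begin{itemize}
\item $|E|$ is the Lebesgue measure of $E\subset\R^n$, and $\mathcal A$ is the class of bounded Lipschitz domains.
\item $B(\theta,r)$ is an open ball and $B_{r,s}(\theta):=B(\theta,s)\setminus\overline B(\theta,r)$. If $\theta=0$ we write $B_r$ and $B_{r,s}$.
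\item $Q_t:=(-t/2,t/2)^n$. For $\nu\in\Sph$ we set $Q^\nu_t:=R_\nu Q_t$, where the orthogonal matrices $R_\nu$, with $R_\nu e_n=\nu$, are chosen as in \cite{CDMSZ}. In particular $Q_t^{-\nu}=Q_t^\nu$.
\item $\ell_\xi(x):=\xi\cdot x$, and $u_{0,1,\nu}$ is the characteristic function of $\{x\cdot\nu\ge0\}$.
\item $u^M:=(u\wedge M)\vee(-M)$ for $M\ge0$.
\end{itemize}
For the space $SBV$, the approximate gradient $\nabla u$, the approximate discontinuity set $S_u$, and its normal $\nu_u$, see \cite{AFP}. A measurable function is in $GSBV(A)$ if all its truncations are in $SBV(A)$. The spaces $SBV^p(A)$ and $GSBV^p(A)$ are defined by the further conditions $\nabla u\in L^p(A)$ and $\HH(S_u)<+\infty$. Finally, $\mathcal P(A)$ is the set of $\{0,1\}$-valued functions in $SBV^p(A)$.

\subsection{Volume and surface integrands}
Fix $0<c_1\le c_2$, $0<c_3\le c_4$, and $L>0$. We consider Borel functions $f\colon\R^n\times\R^n\to[0,+\infty)$ and $g\colon\R^n\times\Sph\to[0,+\infty)$ such that, for all values of the variables,
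\begin{gather}
c_1|\xi|^p\le f(x,\xi)\le c_2(1+|\xi|^p),\label{f-growth}\\
|f(x,\xi_1)-f(x,\xi_2)|\le L\big(1+|\xi_1|^{p-1}+|\xi_2|^{p-1}\big)|\xi_1-\xi_2|,\label{f-lip}\\
c_3\le g(x,\nu)=g(x,-\nu)\le c_4.\label{g-growth}
\end{gather}

\subsection{Stochastic framework}
Let $(\Om,\T,P)$ be a complete probability space, and let $(\tau_y)_{y\in\R^n}$ be a group of $P$-preserving bijections of $\Om$ such that $(\om,y)\mapsto\tau_y\om$ is measurable. The group is \emph{ergodic} if every event invariant under all $\tau_y$ has probability $0$ or $1$. We equip $\R^n$ and $\Sph$ with their Borel $\sigma$-algebras $\B^n$ and $\B(\Sph)$.

\begin{defi}[Stationary random integrands]\label{d:int}
Jointly measurable functions $f(\om,x,\xi)$ and $g(\om,x,\nu)$ are \emph{stationary random integrands} if they satisfy \eqref{f-growth}--\eqref{g-growth} for every $\om$ and if, identically,
\[
f(\om,x+y,\xi)=f(\tau_y\om,x,\xi),\qquad g(\om,x+y,\nu)=g(\tau_y\om,x,\nu).
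\]
\end{defi}

\begin{defi}[Random perforated domain]\label{d:dom}
Fix $\delta,r_*>0$. We call $\R^n\setminus K(\om)$ a \emph{random perforated domain} if $(\om,x)\mapsto\chi_{K(\om)}(x)$ is jointly measurable, $K(\tau_y\om)=K(\om)-y$ for all $\om$ and $y$, and every $K(\om)$ is a union of closed balls $\overline B(\theta_i,r_i)$ with $0<r_i<r_*$ and with mutual distances larger than $2\delta$.
\end{defi}

\subsection{Energy functionals and statement of the main result}
For $A\in\mathcal A$ and a measurable $u\colon\R^n\to\R$, we define $E_\e(\om)(u,A)$ by \eqref{Ee} if $u_{|A}\in GSBV^p(A)$, and as $+\infty$ otherwise. The two parts of the energy at scale one are
\[
F(\om)(u,A):=\int_{A\setminus K(\om)}f(\om,x,\nabla u)\dx,\qquad
G(\om)(u,A):=\int_{S_u\cap(A\setminus K(\om))}g(\om,x,\nu_u)\,d\HH,
\]
and the associated cell problems are
\begin{align*}
m^{1,p}_{F(\om)}(\ell_\xi,Q_t)&:=\inf\big\{F(\om)(u,Q_t):u\in W^{1,p}(Q_t),\ u=\ell_\xi\text{ near }\partial Q_t\big\},\\
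m^{\rm pc}_{G(\om)}(u_{0,1,\nu},Q^\nu_t)&:=\inf\big\{G(\om)(u,Q^\nu_t):u\in\mathcal P(Q^\nu_t),\ u=u_{0,1,\nu}\text{ near }\partial Q^\nu_t\big\}.
\end{align*}
Throughout, $\e$ runs through an arbitrary sequence of positive numbers tending to zero. The following statement is \cite[Theorem 2.11]{PSZ}.

\begin{theo}[Homogenisation theorem]\label{t:main}
Let $f$, $g$, and $K$ be as in Definitions \ref{d:int} and \ref{d:dom}.

\smallskip
I) {\rm(Compactness)} Let $\om\in\Om$ and $A\in\mathcal A$, and suppose that $(u_\e)\subset L^1_\loc(\R^n)$ satisfies
\begin{equation}\label{bound}
\sup_\e\big(E_\e(\om)(u_\e,A)+\|u_\e\|_{L^\infty(A\setminus\e K(\om))}\big)<+\infty.
\end{equation}
Then there are $\tilde u_\e,u\in SBV^p(A)\cap L^1_\loc(\R^n)$ such that $\tilde u_\e=u_\e$ a.e.\ in $A\setminus\e K(\om)$ and, along a subsequence, $\tilde u_\e\to u$ in $L^1(A)$.

\smallskip
II) {\rm(Almost sure $\Gamma$-convergence)} There is $\Om'\in\T$ with $P(\Om')=1$ such that, for every $\om\in\Om'$, the limits
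\begin{equation}\label{cell}
f_\ho(\om,\xi)=\lim_{t\to+\infty}\frac{m^{1,p}_{F(\om)}(\ell_\xi,Q_t)}{t^n},\qquad
g_\ho(\om,\nu)=\lim_{t\to+\infty}\frac{m^{\rm pc}_{G(\om)}(u_{0,1,\nu},Q^\nu_t)}{t^{n-1}}
\end{equation}
exist for all $\xi\in\R^n$ and $\nu\in\Sph$, and for every $A\in\mathcal A$ the functionals $E_\e(\om)(\cdot,A)$ $\Gamma$-converge in $L^1_\loc(\R^n)$ to
\begin{equation}\label{Ehom}
E_\ho(\om)(u,A):=\begin{cases}
\displaystyle\int_Af_\ho(\om,\nabla u)\dx+\int_{S_u\cap A}g_\ho(\om,\nu_u)\,d\HH&\text{if }u_{|A}\in GSBV^p(A),\\
+\infty&\text{otherwise.}
\end{cases}
\end{equation}
If the group is ergodic, then $f_\ho$ and $g_\ho$ do not depend on $\om$.

\smallskip
III) {\rm(Properties of $f_\ho$ and $g_\ho$)} The function $f_\ho$ is $(\T\otimes\B^n)$-measurable, and $g_\ho$ is $(\T\otimes\B(\Sph))$-measurable. There are $\tilde c_0,L'>0$ such that, for all $\om\in\Om'$, $\xi,\xi_1,\xi_2\in\R^n$, and $\nu\in\Sph$,
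\begin{gather}
\tilde c_0|\xi|^p\le f_\ho(\om,\xi)\le c_2(1+|\xi|^p),\qquad \tilde c_0\le g_\ho(\om,\nu)=g_\ho(\om,-\nu)\le c_4,\label{hom-bounds}\\
|f_\ho(\om,\xi_1)-f_\ho(\om,\xi_2)|\le L'\big(1+|\xi_1|^{p-1}+|\xi_2|^{p-1}\big)|\xi_1-\xi_2|.\label{hom-lip}
\end{gather}
\end{theo}

Part I is proved in Proposition \ref{p:comp}. The cell formulas, the ergodic case, and Part III are in Theorem \ref{t:formulas}, and the $\Gamma$-convergence is Theorem \ref{t:gamma}.

\section{Preliminaries}

\noindent We use freely the basic calculus of $BV$ functions (chain rule, products, smooth changes of variables, traces, coarea formula), for which see \cite[Chapter 3]{AFP}, and the lower semicontinuity of upper and lower $\Gamma$-limits \cite[Proposition 6.8]{DM}. We also need three standard facts.

\smallskip
\emph{Poincar\'e inequality.} Let $U\in\mathcal A$ be connected. A number $m$ is a \emph{median} of $z\colon U\to\R$ if both $\{z>m\}$ and $\{z<m\}$ have measure at most $|U|/2$. Medians minimise $a\mapsto\int_U|z-a|\dx$. Hence, by \cite[Theorem 3.44]{AFP}, there is $\gamma=\gamma(U)>0$ such that
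\begin{equation}\label{poincare}
\int_U|z|\dx\le\gamma\,|Dz|(U)\qquad\text{for every }z\in BV(U)\text{ with median }0.
\end{equation}

\emph{Ambrosio's compactness theorem} \cite[Theorems 4.7 and 4.8]{AFP}. If $A\in\mathcal A$, $(v_j)\subset SBV^p(A)$, and $\|v_j\|_{L^\infty(A)}+\|\nabla v_j\|_{L^p(A)}+\HH(S_{v_j})$ is bounded, then a subsequence converges in $L^1(A)$ to a function in $SBV^p(A)$.

\smallskip
\emph{Truncation.} If $u\in GSBV^p(A)$, then $\nabla u^M=\chi_{\{|u|<M\}}\nabla u$ and $S_{u^M}\subset S_u$, with the same normal $\HH$-a.e.\ up to sign. Therefore
\begin{equation}\label{trunc}
E_\e(\om)(u^M,A)\le E_\e(\om)(u,A)+c_2\,|A\cap\{|u|\ge M\}|.
\end{equation}

Finally, we state the result for domains without holes, \cite[Theorems 3.12 and 3.13]{CDMSZ}.

\begin{theo}\label{t:coercive}
Let $f$ and $g$ be stationary random integrands, and let $K(\om)=\emptyset$ for every $\om$. Then there are jointly measurable functions $f_\ho(\om,\xi)\ge c_1|\xi|^p$ and $g_\ho(\om,\nu)\ge c_3$, and an event $\Om'$ of probability one, with the following properties. For $\om\in\Om'$, the formulas \eqref{cell} hold for all $\xi$ and $\nu$, and for every $A\in\mathcal A$ the functionals $E_\e(\om)(\cdot,A)$ $\Gamma$-converge to \eqref{Ehom} with respect to convergence in measure on bounded sets. If the group is ergodic, then $f_\ho$ and $g_\ho$ do not depend on $\om$.
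\end{theo}

\begin{rem}
The result is used with these conventions in \cite{PSZ} as well. For completeness we match them with those of \cite{CDMSZ}.

(a) The continuity assumption on $f$ in \cite{CDMSZ} holds with modulus $s\mapsto L(3+1/c_1)s$. The surface cell problem there has datum $\zeta u_{0,1,\nu}$, with $\zeta\neq0$, and allows all $u\in SBV^p$ with $\nabla u=0$. Its value is the same as ours. Indeed, our $g$ does not depend on the size of the jump, so we may divide by $\zeta$. By the coarea formula, for a.e.\ $s\in(0,1)$ the function $\chi_{\{u>s\}}$ is then a competitor in $\mathcal P$ whose jump set lies in $S_u$, up to an $\HH$-null set.

(b) The ergodic statement does not require the subgroup $(\tau_z)_{z\in\Z^n}$ to be ergodic. We have $E_\e(\tau_y\om)(u,A)=E_\e(\om)(u(\cdot-\e y),A+\e y)$. If $\om,\tau_y\om\in\Om'$, it follows that $E_\ho(\om)(u,A')\le E_\ho(\tau_y\om)(u,A)$ for $A'\subset\subset A$, and by symmetry the densities at $\om$ and $\tau_y\om$ coincide. They therefore extend from $\Om'$ to invariant functions on $\bigcup_y\tau_y(\Om')$, which are measurable by completeness, and hence almost surely constant for each $\xi$ and $\nu$. One null set serves for all $\xi$ and $\nu$, by continuity. For $f_\ho$ continuity is part of \cite[Theorem 3.12]{CDMSZ}. For $g_\ho$ it holds because lower semicontinuity forces its one-homogeneous extension to be convex (\cite[Theorems 5.11 and 5.14]{AFP}; see also \cite{BR}).
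\end{rem}

\section{Extension results and compactness}

\noindent This section is deterministic. We fix $\om\in\Om$ and drop it from the notation.

\subsection{Extension}
We first choose the truncation level in \eqref{formula}.

\begin{lemma}[Choice of the level]\label{l:trunc}
Let $U$ and $\gamma$ be as in \eqref{poincare}, and let $w\in SBV^p(U)\cap L^\infty(U)$ have median $0$. Then there is $b\ge0$ such that
\[
|\{|w|>b\}|\le4\gamma\,\HH(S_w)\qquad\text{and}\qquad\|w^b\|_{L^p(U)}\le2\gamma p\,\|\nabla w\|_{L^p(U)}.
\]
\end{lemma}

\begin{proof}
Set $J:=\HH(S_w)$, and let $b\ge0$ be the smallest number satisfying the first inequality. It exists because $t\mapsto|\{|w|>t\}|$ is right-continuous and vanishes for large $t$. If $b=0$ we are done. Otherwise minimality gives $|\{|w|\ge b\}|\ge4\gamma J$, so that
\[
4\gamma Jb^p\le\|w^b\|_{L^p(U)}^p.
\]
The function $z:=|w^b|^{p-1}w^b$ belongs to $SBV(U)$, has median $0$, and jumps only on $S_w$, by at most $2b^p$. By \eqref{poincare} and H\"older's inequality,
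\[
\|w^b\|_{L^p(U)}^p\le\gamma p\int_U|w^b|^{p-1}|\nabla w|\dx+2\gamma Jb^p
\le\gamma p\,\|w^b\|_{L^p(U)}^{p-1}\|\nabla w\|_{L^p(U)}+\frac12\|w^b\|_{L^p(U)}^p.
\]
Absorbing the last term gives the second inequality.
\end{proof}

\begin{lemma}[Extension from an annulus]\label{l:ext}
For every $\lambda>1$ there is $c_0=c_0(n,p,\lambda)$ with the following property. Let $\theta\in\R^n$ and $r>0$. Every bounded $u\in SBV^p(B_{r,\lambda r}(\theta))$ has an extension $v\in SBV^p(B(\theta,\lambda r))$ such that $\|v\|_{L^\infty}\le\|u\|_{L^\infty}$ and
\begin{align}
\int_{B(\theta,r)}|\nabla v|^p\dx&\le c_0\int_{B_{r,\lambda r}(\theta)}|\nabla u|^p\dx,\label{ext-vol}\\
\HH(S_v\cap\overline B(\theta,r))&\le c_0\,\HH(S_u\cap B_{r,\lambda r}(\theta)).\label{ext-surf}
\end{align}
If $u$ takes values in $\{0,1\}$, then so does $v$.
\end{lemma}

\begin{proof}
Each of \eqref{ext-vol} and \eqref{ext-surf} is invariant under translations and dilations, so we may assume $\theta=0$ and $r=1$. Set $U:=B_{1/\lambda,1}$. This set is connected because $n\geq2$, and we let $\gamma=\gamma(U)$.

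\smallskip
\textit{Step 1: Construction.} The inversion $x\mapsto x/|x|^2$ is a smooth diffeomorphism of $\overline U$ onto $\overline{B_{1,\lambda}}$ which fixes $\partial B_1$ pointwise. Define $\hat u:=u$ in $B_{1,\lambda}$ and $\hat u(x):=u(x/|x|^2)$ in $U$. The two traces of $\hat u$ on $\partial B_1$ agree. Hence $\hat u\in SBV^p(B_{1/\lambda,\lambda})$ and, with $c=c(n,p,\lambda)$,
\begin{equation}\label{reflect}
\HH(S_{\hat u}\cap\partial B_1)=0,\qquad\int_U|\nabla\hat u|^p\dx\le c\int_{B_{1,\lambda}}|\nabla u|^p\dx,\qquad\HH(S_{\hat u}\cap U)\le c\,\HH(S_u).
\end{equation}
Let $m$ be the smallest median of $\hat u$ in $U$, set $w:=\hat u-m$, and let $b$ be given by Lemma \ref{l:trunc} for $w_{|U}$. Let $Z$ be the Borel set of those points of $U\setminus S_w$ at which the approximate limit of $w$ has modulus larger than $b$. In polar coordinates,
\[
\int_{1/\lambda}^1\HH(Z\cap\partial B_s)\,ds=|Z|\le4\gamma\,\HH(S_w\cap U).
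\]
We can therefore choose $s\in(1/\lambda,1)$ with
\begin{equation}\label{slice}
\HH(Z\cap\partial B_s)\le\frac{4\gamma\lambda}{\lambda-1}\,\HH(S_w\cap U).
\end{equation}
Fix a smooth $\varphi\colon\R^n\to[0,1]$, depending only on $n$ and $\lambda$, which equals $0$ near $\overline B_{1/\lambda}$ and $1$ near $\R^n\setminus B_1$. Define
\[
v:=m+\varphi\,w^b+\chi_{\{|x|>s\}}(w-w^b)\quad\text{in }B_{1/\lambda,\lambda},\qquad v:=m\quad\text{in }\overline B_{1/\lambda}.
\]
Then $v=m$ near $\overline B_{1/\lambda}$, and $v=\hat u$ near $\partial B_1$ and in $B_{1,\lambda}$. Products of bounded $SBV$ functions are in $SBV$, so $v\in SBV(B_\lambda)$. Since $w^b$ and $w-w^b$ both have the sign of $w$, the value of $v$ lies between $m$ and $\hat u$. This gives the $L^\infty$-bound.

\smallskip
\textit{Step 2: Estimates.} As $|\nabla w^b|+|\nabla(w-w^b)|=|\nabla w|$, we have $|\nabla v|\le|\nabla w|+|\nabla\varphi||w^b|$ a.e.\ in $U$. By Lemma \ref{l:trunc},
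\[
\|\nabla v\|_{L^p(B_1)}\le\big(1+2\gamma p\|\nabla\varphi\|_{L^\infty}\big)\|\nabla w\|_{L^p(U)},
\]
and \eqref{ext-vol} follows from \eqref{reflect}.

At a point $x\in U\setminus S_w$ both $w^b$ and $w-w^b$ have approximate limits, and the second limit is zero unless $x\in Z$. So $v$ has an approximate limit at $x$ unless $x\in Z\cap\partial B_s$. Thus
\[
S_v\cap\overline B_1\subset\big(S_{\hat u}\cap(U\cup\partial B_1)\big)\cup(Z\cap\partial B_s),
\]
and \eqref{ext-surf} follows from \eqref{reflect} and \eqref{slice}.

Finally, let $u$ take values in $\{0,1\}$. Then $m\in\{0,1\}$ and $\nabla w=0$, so $w^b=0$ a.e.\ in $U$ by Lemma \ref{l:trunc}. Hence at almost every point $v$ equals either $m$ or $\hat u$.
\end{proof}

From now on we fix
\[
\lambda:=1+\delta/r_*,\qquad R:=(1+\lambda)r_*,
\]
and the corresponding constant $c_0$. Since $\lambda r_i<r_i+\delta$, the balls $B(\theta_i,\lambda r_i)$ are pairwise disjoint. A bounded set meets only finitely many of them; in particular $K$ is closed.

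Given a bounded open set $A$ and $\e>0$, let $H$ be the union of the holes $\e\overline B(\theta_i,r_i)$ which meet $A$, and let $H^*$ be the union of the corresponding annuli $\e B_{r_i,\lambda r_i}(\theta_i)$. Then $H$ is compact, and
\begin{equation}\label{geometry}
A\cap\e K\subset H,\qquad H^*\cap\e K=\emptyset,\qquad H\cup H^*\subset A+B_{\e R},\qquad|H|=\lambda^{-n}|H\cup H^*|.
\end{equation}

\begin{theo}[Extension into the perforations]\label{t:ext}
Let $A$, $\e$, $H$, and $H^*$ be as above, and let $u\in SBV^p_\loc(\R^n)$ be locally bounded. Then there is $v\in SBV^p_\loc(\R^n)$ such that $v=u$ in $\R^n\setminus H$, $\|v\|_{L^\infty(H)}\le\|u\|_{L^\infty(H^*)}$, and
\begin{equation}\label{ext}
\int_H|\nabla v|^p\dx\le c_0\int_{H^*}|\nabla u|^p\dx,\qquad\HH(S_v\cap H)\le c_0\,\HH(S_u\cap H^*).
\end{equation}
If $u$ belongs to $W^{1,p}_\loc(\R^n)$, or takes values in $\{0,1\}$, then the same is true of $v$.
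\end{theo}

\begin{proof}
Redefine $u$ in each hole of $H$ by Lemma \ref{l:ext}, and sum the estimates over the disjoint annuli. The dilated balls and $\R^n\setminus H$ form an open cover of $\R^n$, so $v\in SBV^p_\loc(\R^n)$. If $u\in W^{1,p}_\loc(\R^n)$, then $\HH(S_u)=0$. By \eqref{ext} also $\HH(S_v)=0$, and so $v\in W^{1,p}_\loc(\R^n)$.
\end{proof}

\subsection{Compactness}
We now prove Part I of Theorem \ref{t:main}, with two additions needed for the liminf inequality.

\begin{propo}[Compactness]\label{p:comp}
Let $A\in\mathcal A$ and let $(u_\e)\subset L^1_\loc(\R^n)$ satisfy \eqref{bound}. Then there are $\tilde u_\e$ and $u$ as in Part I of Theorem \ref{t:main}, with
\begin{equation}\label{in-holes}
c_1\int_{A\cap\e K}|\nabla\tilde u_\e|^p\dx+c_3\HH(S_{\tilde u_\e}\cap A\cap\e K)\le c_0\big(E_\e(u_\e,A)+c_3\HH(\partial A)\big).
\end{equation}
If moreover $u_\e\to u_0$ in $L^1(A)$, then $u=u_0$ a.e.\ in $A$.
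\end{propo}

\begin{proof}
Let $M$ be the supremum in \eqref{bound}. The function $\chi_Au_\e^M$ belongs to $SBV^p(\R^n)$ and agrees with $u_\e$ in the open set $A\setminus\e K$. Outside $A$ it vanishes, and jumps only on $\partial A$. Let $\tilde u_\e$ be the function obtained from it by Theorem \ref{t:ext}. Then $|\tilde u_\e|\le M$, and \eqref{in-holes} follows from \eqref{geometry}, \eqref{ext}, and the lower bounds on $f$ and $g$. In $A\setminus\e K$ the gradient and the jump set of $\tilde u_\e=u_\e$ are controlled by $E_\e(u_\e,A)$. By Ambrosio's theorem a subsequence of $(\tilde u_\e)$ converges in $L^1(A)$ to some $u\in SBV^p(A)$, which we extend by zero.

Suppose now that $u_\e\to u_0$ in $L^1(A)$. Along a further subsequence, $\chi_{\e K}$ converges weakly$^*$ in $L^\infty(A)$ to some $\vartheta$. Applying \eqref{geometry} to an arbitrary ball $B\subset A$ gives $|B\cap\e K|\le\lambda^{-n}|B+B_{\e R}|$, so $\vartheta\le\lambda^{-n}$ a.e. Since $\tilde u_\e-u_\e$ vanishes in $A\setminus\e K$,
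\[
\int_A|u-u_0|\dx=\lim_{\e\to0}\int_A\chi_{\e K}|\tilde u_\e-u_\e|\dx=\int_A\vartheta\,|u-u_0|\dx\le\lambda^{-n}\int_A|u-u_0|\dx.
\]
As $\lambda>1$, this forces $u=u_0$.
\end{proof}

\section{Homogenisation result}

\noindent For every integer $k\ge1$ we fill the holes by setting
\[
f^k(\om,x,\xi):=\begin{cases}f(\om,x,\xi)&\text{if }x\notin K(\om),\\ c_1|\xi|^p/k&\text{if }x\in K(\om),\end{cases}\qquad
g^k(\om,x,\nu):=\begin{cases}g(\om,x,\nu)&\text{if }x\notin K(\om),\\ c_3/k&\text{if }x\in K(\om).\end{cases}
\]
These are stationary random integrands, with $c_1/k$, $c_3/k$, and $L\vee pc_1$ in place of $c_1$, $c_3$, and $L$. Let $E^k_\e$, $F^k$, and $G^k$ be the corresponding functionals without holes, so that $E_\e\le E_\e^k$, $F\le F^k$, and $G\le G^k$. Theorem \ref{t:coercive} provides densities $f^k_\ho$ and $g^k_\ho$ and a $\Gamma$-limit $E^k_\ho$, on an event of probability one. Let $\Om'$ be the intersection of these events over $k$, and define
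\begin{equation}\label{def-hom}
f_\ho:=\inf_kf^k_\ho,\qquad g_\ho:=\inf_kg^k_\ho.
\end{equation}

\begin{theo}[Homogenisation formulas]\label{t:formulas}
For every $\om\in\Om'$ the functions \eqref{def-hom} satisfy \eqref{cell} and, for every $k$,
\begin{equation}\label{sandwich}
f_\ho\le f^k_\ho\le\Big(1+\frac{c_0}k\Big)f_\ho,\qquad g_\ho\le g^k_\ho\le\Big(1+\frac{c_0}k\Big)g_\ho.
\end{equation}
They have the properties listed in Part III of Theorem \ref{t:main}, and do not depend on $\om$ if the group is ergodic.
\end{theo}

\begin{proof}
Measurability and the ergodic statement pass from $f^k_\ho$ and $g^k_\ho$ to the countable infima \eqref{def-hom}. Fix $\om\in\Om'$, drop it from the notation, and for $t>0$ write $T:=t+2R$.

\smallskip
\textit{Step 1: The volume formula.} Let $u$ be a bounded competitor for $m^{1,p}_F(\ell_\xi,Q_t)$, extended by $\ell_\xi$ outside $Q_t$. Let $v$ be given by Theorem \ref{t:ext} with $A=Q_t$ and $\e=1$. By \eqref{geometry} the compact set $H$ lies in $Q_T$, so $v$ is a competitor for $m^{1,p}_{F^k}(\ell_\xi,Q_T)$. Moreover $H^*\subset Q_T\setminus K$, and on this set $f^k=f$. Hence \eqref{ext} gives
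\[
\int_Hf^k(x,\nabla v)\dx=\frac{c_1}k\int_H|\nabla v|^p\dx\le\frac{c_0}k\int_{H^*}c_1|\nabla u|^p\dx\le\frac{c_0}k\int_{Q_T\setminus H}f^k(x,\nabla u)\dx.
\]
Since $v=u$ outside $H$, and $Q_T\setminus H\subset(Q_t\setminus K)\cup(Q_T\setminus Q_t)$, we obtain
\begin{align*}
m^{1,p}_{F^k}(\ell_\xi,Q_T)&\le\Big(1+\frac{c_0}k\Big)\int_{Q_T\setminus H}f^k(x,\nabla u)\dx\\
&\le\Big(1+\frac{c_0}k\Big)\Big(F(u,Q_t)+c_2(1+|\xi|^p)(T^n-t^n)\Big).
\end{align*}
By \eqref{trunc} with $M\to+\infty$, the infimum of $F(u,Q_t)$ over bounded competitors is $m^{1,p}_F(\ell_\xi,Q_t)$. We take this infimum, divide by $t^n$, and use $T/t\to1$. Together with $F\le F^k$, this yields
\[
\limsup_{t\to+\infty}\frac{m^{1,p}_F(\ell_\xi,Q_t)}{t^n}\le f_\ho(\xi)\le f^k_\ho(\xi)\le\Big(1+\frac{c_0}k\Big)\liminf_{t\to+\infty}\frac{m^{1,p}_F(\ell_\xi,Q_t)}{t^n}.
\]
Letting $k\to+\infty$ proves the first formula in \eqref{cell}. The same chain then gives the first half of \eqref{sandwich}.

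\smallskip
\textit{Step 2: The surface formula.} Let $u$ be a competitor for $m^{\rm pc}_G(u_{0,1,\nu},Q^\nu_t)$, extended by $u_{0,1,\nu}$. Outside the open cube $Q^\nu_t$ it jumps only on $\{x\cdot\nu=0\}$. Theorem \ref{t:ext}, with $A=Q^\nu_t$ and $\e=1$, gives a competitor $v$ for $m^{\rm pc}_{G^k}(u_{0,1,\nu},Q^\nu_T)$, and by \eqref{ext}
\[
\int_{S_v\cap H}g^k(x,\nu_v)\,d\HH\le\frac{c_0}k\,c_3\HH(S_u\cap H^*)\le\frac{c_0}k\int_{S_u\cap(Q^\nu_T\setminus H)}g^k(x,\nu_u)\,d\HH.
\]
Therefore
\[
m^{\rm pc}_{G^k}(u_{0,1,\nu},Q^\nu_T)\le\Big(1+\frac{c_0}k\Big)\Big(G(u,Q^\nu_t)+c_4(T^{n-1}-t^{n-1})\Big).
\]
We take the infimum over $u$, divide by $t^{n-1}$, and conclude as in Step 1.

\smallskip
\textit{Step 3: Properties of the densities.} By Theorem \ref{t:coercive}, $f^1_\ho(\xi)\ge c_1|\xi|^p$ and $g^1_\ho\ge c_3$. So \eqref{sandwich} with $k=1$ gives the lower bounds in \eqref{hom-bounds}, with $\tilde c_0:=(c_1\wedge c_3)/(1+c_0)$. The upper bounds follow by testing the cell problems with their boundary data. The map $u\mapsto1-u$ exchanges the competitors for $\nu$ and $-\nu$ and preserves $G$, which proves the symmetry of $g_\ho$.

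For \eqref{hom-lip}, note that in $m^{1,p}_F(\ell_{\xi_1},Q_t)$ it suffices to consider competitors with $F(u,Q_t)\le c_2(1+|\xi_1|^p)t^n$. For these, \eqref{f-growth} and H\"older's inequality give $\int_{Q_t\setminus K}|\nabla u|^{p-1}dx\le c\,(1+|\xi_1|^{p-1})t^n$, with $c=c(p,c_1,c_2)$. The function $u+\ell_{\xi_2-\xi_1}$ is a competitor for $\xi_2$, and by \eqref{f-lip}
\[
F(u+\ell_{\xi_2-\xi_1},Q_t)\le F(u,Q_t)+L'\big(1+|\xi_1|^{p-1}+|\xi_2|^{p-1}\big)|\xi_1-\xi_2|\,t^n,
\]
with $L'=L'(p,c_1,c_2,L)$. It remains to take the infimum over $u$, use \eqref{cell}, and exchange $\xi_1$ and $\xi_2$.
\end{proof}

\begin{theo}[$\Gamma$-convergence]\label{t:gamma}
For every $\om\in\Om'$ and $A\in\mathcal A$, the functionals $E_\e(\om)(\cdot,A)$ $\Gamma$-converge in $L^1_\loc(\R^n)$ to the functional $E_\ho(\om)(\cdot,A)$ defined by \eqref{Ehom} and \eqref{def-hom}.
\end{theo}

\begin{proof}
We drop $\om$ and $A$ from the notation. By \eqref{sandwich}, $E_\ho\le E^k_\ho\le(1+c_0/k)E_\ho$. Fix $u\in L^1_\loc(\R^n)$ and set $\eta_M:=c_2|A\cap\{|u|\ge M\}|$, so that $\eta_M\to0$ as $M\to+\infty$. If $u_\e\to u$ in measure on $A$, then $\limsup_\e c_2|A\cap\{|u_\e|\ge M\}|\le\eta_M$, and \eqref{trunc} gives
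\begin{equation}\label{trunc2}
E_\e(u_\e^M)\le E_\e(u_\e)+\eta_M+o(1)\qquad\text{as }\e\to0.
\end{equation}

\textit{Step 1: liminf inequality.} Let $u_\e\to u$ in $L^1_\loc(\R^n)$ with $\Lambda:=\liminf_\e E_\e(u_\e)<+\infty$. We pass to a subsequence along which the energies are finite and converge to $\Lambda$. Fix $M>0$ and apply Proposition \ref{p:comp} to $(u_\e^M)$. Along a further subsequence the resulting functions $\tilde u_\e$ converge to $u^M$ in $L^1(A)$; outside $A$ we redefine them as $u^M$. By \eqref{in-holes},
\[
E^k_\e(\tilde u_\e)\le\Big(1+\frac{c_0}k\Big)E_\e(u^M_\e)+\frac{c_0c_3}k\HH(\partial A).
\]
The liminf inequality for $E^k_\e$ and \eqref{trunc2} now give
\[
E^k_\ho(u^M)\le\Big(1+\frac{c_0}k\Big)(\Lambda+\eta_M)+\frac{c_0c_3}k\HH(\partial A).
\]
Let $M\to+\infty$. Since $E^k_\ho$ is lower semicontinuous,
\[
E_\ho(u)\le E^k_\ho(u)\le\Big(1+\frac{c_0}k\Big)\Lambda+\frac{c_0c_3}k\HH(\partial A).
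\]
In particular $u_{|A}\in GSBV^p(A)$, and letting $k\to+\infty$ we get $E_\ho(u)\le\Lambda$.

\smallskip
\textit{Step 2: limsup inequality.} Let $E''$ be the upper $\Gamma$-limit of $E_\e$ in $L^1_\loc(\R^n)$. Fix $k$. By Theorem \ref{t:coercive} there are $u_\e$ converging to $u$ in measure on bounded sets, with $E^k_\e(u_\e)\to E^k_\ho(u)$. Then $u_\e^M\to u^M$ in $L^1_\loc(\R^n)$ for every $M>0$. By \eqref{trunc2} and $E_\e\le E^k_\e$,
\[
E''(u^M)\le E^k_\ho(u)+\eta_M\le\Big(1+\frac{c_0}k\Big)E_\ho(u)+\eta_M.
\]
We let $M\to+\infty$, using the lower semicontinuity of $E''$, and then $k\to+\infty$. This gives $E''(u)\le E_\ho(u)$, and completes the proof of Theorem \ref{t:main}.
\end{proof}

\end{document}
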